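# Sample Size Thresholds for Robust ML-Estimation of Kronecker and Group Structured Scatter Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we determine how many samples are needed to estimate a structured scatter matrix by Tyler's estimator or by the maximum likelihood estimator of a Student-$t$ or other elliptical distribution. The structure may be given by any self-adjoint algebraic matrix group. For known location and almost every sample, we prove that these estimators exist if and only if the Gaussian estimator exists. Under a convexity condition, uniqueness carries over as well, except for Tyler's estimator at no more than one sample size, which we characterize. This gives the exact thresholds for Kronecker products of any number of factors. In particular, Tyler's estimator for $p\times q$ matrices, $pq>1$, exists almost surely if and only if $npq\ge p^2+q^2-\gcd(p,q)^2$, and it is almost surely unique if and only if $n>p/q+q/p$. We also treat an unknown degree of freedom, and show that estimating the location adds one further condition for existence.

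## 1 Introduction

Observations in radar, communications and imaging often come as matrices or higher order arrays, and there are typically far fewer observations than entries. It is then common to assume that the scatter matrix is a Kronecker product or has a symmetry. Since such data are often heavy-tailed, the Gaussian likelihood is replaced by that of a Student-$t$ distribution or by Tyler's function [16]. Structured estimators of this kind were studied in [14, 15, 17, 18]. The first question about them is for which sample sizes $n$ they exist and are unique. Without structure, the answer is classical [10, 16].

For the Gaussian likelihood with Kronecker structure, the question has been settled. After partial results in [4, 13], Améndola et al. [1] related it to invariant theory. Derksen and Makam [2] then found the exact thresholds for two factors, and Derksen, Makam and Walter [3] for any number of factors.

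Much less is known for robust estimators. Soloveychik and Trushin [13] asked for the minimal sample size of Tyler's estimator for $p\times q$ matrices. They obtained the necessary size $\max\{p/q,q/p\}$ and the sufficient size $\max\{p/q,q/p\}+1$. Group symmetries were treated in [14]. We are not aware of exact thresholds for robust Kronecker models with two or more factors, whether for Tyler's function, for Student-$t$ likelihoods, or with unknown location.

The difficulty is that a robust objective function sees the logarithms of the individual Mahalanobis distances. It can therefore be driven to $-\infty$ by collapsing only some of the samples, whereas the Gaussian one requires all of them to collapse. For general structures this raises the threshold considerably, see Example 3.3. We show that it does not do so for structures given by a group.

Our proof uses the Kempf–Ness theory as in [1] and the geodesic convexity of robust likelihoods [5, 17]; for the relation of Tyler's estimator to scaling problems, see also [7]. The main step applies one invariant polynomial to all permutations of the sample. This controls each Mahalanobis distance by their product.

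Section 2 introduces the models and recalls the facts we need. Existence is proved in Section 3 and uniqueness in Section 4. Section 5 deals with an unknown location or degree of freedom, and Section 6 gives the explicit thresholds for Kronecker products. Three auxiliary lemmas are proved in the appendix.

## 2 Likelihoods with Structured Scatter Matrix

Let $G\subset \mathrm{SL}(d,\mathbb R)$ be a Zariski closed subgroup with $G^{\mathrm T}=G$, and let $\mathfrak p$ be the space of symmetric matrices in its Lie algebra. The positive definite elements of $G$ form the set
$$\mathcal M_1:=\{g^{\mathrm T}g: g\in G\}=\exp(\mathfrak p),$$
see [11]. We assume that the inverse scatter matrix $K=\Sigma^{-1}$ lies in
$$\mathcal M:=\{t\,g^{\mathrm T}g: t>0,\ g\in G\}.$$
Examples are Kronecker products, block diagonal matrices, matrices commuting with a given group of orthogonal matrices, and intersections of these. Complex models are included by writing $\mathbb C^d=\mathbb R^{2d}$.

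Let $X=(x_1,\dots,x_n)\in\mathbb R^{d\times n}$ be a sample with location $0$. Up to constants, the negative log-likelihood function of an elliptical distribution is
$$L_X(K):=\frac1n\sum_{i=1}^n\rho(x_i^{\mathrm T}Kx_i)-\log|K|,\qquad K\in\mathcal M .$$

**Assumption 2.1.** The function $\rho\colon[0,\infty)\to\mathbb R$ is continuous, it is differentiable on $(0,\infty)$ with $\rho'>0$, and the limit $a:=\lim_{s\to\infty}\rho(s)/\log s$ exists and lies in $(d,\infty]$.

This assumption is in force throughout. For uniqueness we also require:

**(C)** The function $u\mapsto\rho(\mathrm e^u)$ is strictly convex.

Both conditions hold for the Student-$t$ distribution with $\nu>0$ degrees of freedom, where $\rho(s)=(\nu+d)\log(1+s/\nu)$ and $a=\nu+d$. They also hold for $\rho(s)=s^\beta$, $\beta>0$. In the Gaussian case $\rho(s)=s$, we write $N_X$ for $L_X$.

If all $x_i\neq0$, Tyler's estimator is defined as a minimizer of
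$$T_X(K):=\frac dn\sum_{i=1}^n\log(x_i^{\mathrm T}Kx_i)-\log|K|,\qquad K\in\mathcal M_1 .$$
The same formula defines a scale invariant function on $\mathcal M$. "Almost every" and "almost surely" refer to the Lebesgue measure, so our results hold for samples from any density.

**Orbits.** With the Frobenius norm, let $\operatorname{cap}(X):=\inf_{g\in G}\|gX\|^2$. We call $X$ *minimal* if $\|X\|^2=\operatorname{cap}(X)$. Since $\mathrm e^H\succeq I+H$ for symmetric $H$, this is equivalent to
$$\operatorname{tr}(X^{\mathrm T}HX)=0\quad\text{for all }H\in\mathfrak p. \tag{1}$$

**Theorem 2.2** (Kempf–Ness [9], real case [11], see also [1]). *The orbit $GX$ is closed if and only if it contains a minimal matrix.*

We will also use the following observation.

**(O)** If $B\in\mathbb R^{n\times n'}$ has rank $n$, then $GX$ is closed if and only if $G(XB)$ is closed.

Indeed, $X\mapsto XB$ is an injective linear map which commutes with $G$.

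**Invariants.** Let $\mathcal A_n$ be the algebra of real polynomials $f$ on $\mathbb R^{d\times n}$ with $f(gX)=f(X)$ for all $g\in G$. It is mapped to itself by the substitutions $X\mapsto XA$, $A\in \mathrm{GL}(n,\mathbb R)$. In particular, it is spanned by *multihomogeneous* invariants, which are homogeneous of some degree $m_i$ in each column $x_i$. By Lemma A.1,
$$f(X)=f(X')\ \text{ for all }f\in\mathcal A_n\quad\Longrightarrow\quad \operatorname{cap}(X)=\operatorname{cap}(X'). \tag{2}$$

Let $n_0$ be the least $n$ for which $\mathcal A_n$ contains a nonconstant polynomial. The determinant shows that $n_0\le d$.

**Definition 2.3.** A sample size $n\ge\max\{n_0,2\}$ is *exceptional* if every nonzero multihomogeneous $f\in\mathcal A_n$ has $m_1=\dots=m_n$.

Only $n=n_0$ can be exceptional. For $n>n_0$, a nonconstant invariant of the first $n_0$ columns has degree zero in the last column.

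## 3 Existence of Minimizers

The following lemma is the key to all our results.

**Lemma 3.1.** *Let $n\ge n_0$. There is a nonzero polynomial $P_n$ on $\mathbb R^{d\times n}$ such that every $X$ with $P_n(X)\ne0$ has the following properties:*

*i) $\inf_{g\in G}\prod_{i=1}^n\|gx_i\|>0$.*

*ii) If $n$ is not exceptional, then $\{gX: g\in G,\ \prod_{i=1}^n\|gx_i\|\le C\}$ is bounded for every $C>0$.*

*Proof.* Choose a nonconstant multihomogeneous $f\in\mathcal A_n$. After permuting its arguments, its degrees satisfy $m_1\ge\dots\ge m_n$. If $n\ge2$ is not exceptional, choose $f$ with $m_1>m_n$. Set
$$P_n(X):=\prod_{\pi\in S_n}f(x_{\pi(1)},\dots,x_{\pi(n)}).$$
Let $P_n(X)\neq0$. Then all $x_i\ne0$, since $m_1>0$. If $M$ is the maximum of $|f|$ on tuples of unit vectors, then
$$0<|f(x_{\pi(1)},\dots,x_{\pi(n)})|=|f(gx_{\pi(1)},\dots,gx_{\pi(n)})|\le M\prod_{i=1}^n\|gx_{\pi(i)}\|^{m_i}.$$
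Put $u_i:=\log\|gx_i\|$. There is thus a constant $c=c(X)$ with
$$\sum_{i=1}^n m_i\,u_{\pi(i)}\ge-c\qquad\text{for all }g\in G,\ \pi\in S_n. \tag{3}$$
Averaging (3) over all $\pi$ gives $\frac1n(\sum_im_i)(\sum_iu_i)\ge-c$. This proves i).

Assertion ii) is trivial for $n=1$. For $n\geq2$, let $m':=(m_2+\dots+m_n)/(n-1)$, so that $0\le m'<m_1$. Averaging (3) over the permutations with $\pi(1)=j$ yields
$$(m_1-m')\,u_j+m'\sum_{i=1}^nu_i\ge-c .$$
If $\sum_iu_i\le\log C$, then every $u_j$ is bounded from below, uniformly in $g$. Using the bound on the sum once more, every $u_j$ is also bounded from above. ∎

**Theorem 3.2.** *For every $n$, exactly one of the following cases occurs.*

*(i) We have $n<n_0$. Then $N_X$, $L_X$ and $T_X$ are unbounded from below for every $X$ with nonzero columns.*

*(ii) We have $n\ge n_0$. Then, for every $X$ with $P_n(X)\ne0$, the three functions are bounded from below, and each of them has a minimizer if and only if $GX$ is closed.*

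*In particular, for almost every sample, the robust estimators exist if and only if the Gaussian one exists.*

*Proof.* Since $N_X$ is a special case of $L_X$, it suffices to consider $L_X$ and $T_X$.

**Case 1:** Let $n<n_0$. By (2), $\operatorname{cap}(X)=\operatorname{cap}(0)=0$. Choose $g_r\in G$ with $\|g_rX\|\to0$, and set $t_r:=\|g_rX\|^{-2}$. Then
$$T_X(g_r^{\mathrm T}g_r)\le-d\log t_r\to-\infty,\qquad L_X(t_rg_r^{\mathrm T}g_r)\le\rho(1)-d\log t_r\to-\infty .$$

**Case 2:** Let $n\ge n_0$ and $P_n(X)\ne0$. With $r_i:=\|gx_i\|^2$, we have
$$T_X(g^{\mathrm T}g)=\frac dn\log\prod_{i=1}^nr_i,\qquad nL_X(tg^{\mathrm T}g)=\sum_{i=1}^n\rho(tr_i)-nd\log t. \tag{4}$$
By Lemma 3.1 i), $\prod_ir_i$ is bounded away from zero. Hence $T_X$ is bounded from below. By Lemma A.2 with $m=n$ and $b=d$, the same holds for $L_X$, and $t$ and all $r_i$ stay in a compact subset of $(0,\infty)$ on each sublevel set of $L_X$.

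*A minimizer forces a closed orbit.* Let $tg^{\mathrm T}g$ minimize $L_X$ or $T_X$. Differentiating along $s\mapsto tg^{\mathrm T}\mathrm e^{sH}g$, $H\in\mathfrak p$, gives
$$\sum_{i=1}^n\gamma_i\,(gx_i)^{\mathrm T}H(gx_i)=0,$$
where $\gamma_i=\rho'(tr_i)>0$ or $\gamma_i=1/r_i$, respectively. By (1), $gX\operatorname{diag}(\sqrt{\gamma_i})$ is minimal. Theorem 2.2 and (O) show that $GX$ is closed. For $L_X$, this argument applies to every $X$ if we set $\gamma_i:=1$ for zero columns.

*A closed orbit gives a minimizer of $L_X$.* Along a minimizing sequence, $(t,gX)$ stays in a compact subset of $(0,\infty)\times\mathbb R^{d\times n}$. Since $GX$ is closed, a subsequence converges to some $(t_*,g_*X)$ with $g_*\in G$. By (4), $L_X$ depends continuously on $(t,gX)$. Thus $t_*g_*^{\mathrm T}g_*$ is a minimizer.

*A closed orbit gives a minimizer of $T_X$.* If $n$ is not exceptional, then $gX$ is bounded along a minimizing sequence by Lemma 3.1 ii), and we conclude in the same way.

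Let $n$ be exceptional, and choose $g\in G$ such that $gX$ is minimal. For $h\in G$, let $A$ be the positive diagonal matrix with $|A|=1$ for which the columns of $hXA$ have equal norms. By Definition 2.3, $f(XA)=f(X)$ for all $f\in\mathcal A_n$. Hence $\operatorname{cap}(XA)=\operatorname{cap}(X)$ by (2). Together with the inequality of the arithmetic and geometric means, this yields
$$n\prod_{i=1}^n\|hx_i\|^{2/n}=\|hXA\|^2\ge\operatorname{cap}(X)=\|gX\|^2\ge n\prod_{i=1}^n\|gx_i\|^{2/n}. \tag{5}$$
Thus $g^{\mathrm T}g$ minimizes $T_X$. ∎

The theorem fails for general structures.

**Example 3.3.** Consider the spiked model $K=t(I-\theta uu^{\mathrm T})$ with $t>0$, $0\le\theta<1$, $\|u\|=1$ and $d\geq3$. If $X$ has rank at least two, then $\operatorname{tr}(X^{\mathrm T}KX)\ge t\lambda_2$, where $\lambda_2>0$ is the second largest eigenvalue of $XX^{\mathrm T}$. So the Gaussian estimator exists almost surely for $n\ge2$.

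Now take $u=x_1/\|x_1\|$, $\theta=1-\varepsilon$ and $t=1/\varepsilon$. For almost every $X$, we obtain as $\varepsilon\to0$
$$T_X(K)=\Big(\frac dn-1\Big)\log\varepsilon+O(1).$$
Hence Tyler's estimator needs $n\ge d$ samples. The same curve shows that the Student-$t$ estimator needs $n\ge(\nu+d)/(\nu+1)$.

## 4 Uniqueness of Minimizers

Let $G_X:=\{g\in G:gX=X\}$ be the stabilizer of the sample.

**Theorem 4.1.** *Let $n\ge n_0$ and $P_n(X)\neq0$, and assume that $N_X$ has a minimizer.*

*i) If $\rho$ fulfills (C), then the minimizer of $L_X$ is unique if and only if that of $N_X$ is unique.*

*ii) If $n$ is not exceptional, then the minimizer of $T_X$ is unique if and only if that of $N_X$ is unique.*

*iii) If $n$ is exceptional, then the minimizer of $T_X$ is not unique.*

*Proof.* By Theorem 3.2, $GX$ is closed and all minimizers exist. For i) and ii), we show that uniqueness is equivalent to the compactness of $G_X$. This suffices, since the Gaussian case fulfills (C).

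The objective functions are invariant under $K\mapsto h^{\mathrm T}Kh$, $h\in G_X$. If $K$ is the only minimizer, then $G_X$ is a closed subgroup of the orthogonal group of $K$, and hence compact.

Conversely, let $K_0=tg^{\mathrm T}g$ and $K_1$ be different minimizers. They are joined by the curve
$$K_s=tg^{\mathrm T}\mathrm e^{sH}g\in\mathcal M,\qquad 0\ne H\in\mathfrak p+\mathbb RI .$$
The function $s\mapsto\log|K_s|$ is affine. The functions $\varphi_i(s):=\log(x_i^{\mathrm T}K_sx_i)$ are logarithms of positive sums of exponentials, so they are convex and analytic. We will show that $H\in\mathfrak p$ and $HgX=0$. Then $\{g^{-1}\mathrm e^{sH}g:s\in\mathbb R\}$ is an unbounded subgroup of $G_X$.

i) The function $s\mapsto L_X(K_s)$ is convex and minimal at $s=0$ and $s=1$. Hence it is constant on $[0,1]$, and each of the convex functions $\rho(\mathrm e^{\varphi_i})$ is affine there. Since $u\mapsto\rho(\mathrm e^u)$ is increasing and strictly convex, each $\varphi_i$ must be constant on $[0,1]$. Differentiating $x_i^{\mathrm T}K_sx_i$ twice gives $Hgx_i=0$. Moreover, $\log|K_s|$ is now constant, so $\operatorname{tr}H=0$ and $H\in\mathfrak p$.

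ii) Here $K_0,K_1\in\mathcal M_1$, so $t=1$ and $H\in\mathfrak p$. The function $s\mapsto T_X(K_s)$ is constant on $[0,1]$ by convexity, and hence on $\mathbb R$ by analyticity. By Lemma 3.1 ii), $\mathrm e^{sH/2}gX$ is bounded for $s\in\mathbb R$. Since $H$ is symmetric, this implies $HgX=0$.

iii) Let $gX$ be minimal. By (5), $g^{\mathrm T}g$ minimizes $T_X$. Taking $h=g$ in (5) shows that the columns of $gX$ have equal norms.

Now let $A:=\operatorname{diag}(2,\frac12,1,\dots,1)$. Then $T_{XA}=T_X$, and the orbit of $XA$ is closed by (O). The same argument for $XA$ gives a minimizer $\tilde g^{\mathrm T}\tilde g$ of $T_X$ with $2\|\tilde gx_1\|=\frac12\|\tilde gx_2\|$. Since $\|gx_1\|=\|gx_2\|$, the two minimizers differ. ∎

## 5 Unknown Location and Degree of Freedom

First we also estimate the location, that is, we minimize
$$\Lambda_X(\mu,K):=\frac1n\sum_{i=1}^n\rho\big((x_i-\mu)^{\mathrm T}K(x_i-\mu)\big)-\log|K|$$
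over $\mathbb R^d\times\mathcal M$. For $n\ge2$, let $Y_j:=(x_i-x_j)_{i\ne j}\in\mathbb R^{d\times(n-1)}$ and $Y:=Y_n$.

**Theorem 5.1.** *Let $n\ge2$.*

*i) If $n-1<n_0$ or $a(n-1)<nd$, then $\Lambda_X$ is unbounded from below for every $X$.*

*ii) If $n-1\ge n_0$ and $a(n-1)>nd$, then, for almost every $X$, the function $\Lambda_X$ is bounded from below, and it has a minimizer if and only if $N_Y$ has one.*

*For the Student-$t$ distribution, $a(n-1)>nd$ means $\nu(n-1)>d$.*

*Proof.* i) Take $\mu=x_n$. If $n-1<n_0$, then $\operatorname{cap}(Y)=0$, and we argue as in Case 1 of Theorem 3.2. The case $Y=0$ is trivial. If $a(n-1)<nd$, then, as $t\to\infty$,
$$n\Lambda_X(x_n,tI)\le\big((n-1)a-nd+o(1)\big)\log t\to-\infty .$$

ii) Almost every $X$ satisfies $P_{n-1}(Y_j)\ne0$ for all $j$. We fix such an $X$. Given $\mu$ and $K=tg^{\mathrm T}g$, put $r_i:=\|g(x_i-\mu)\|^2$, and let $j$ be an index for which $r_j$ is smallest. The triangle inequality gives $4r_i\ge\|g(x_i-x_j)\|^2$. By Lemma 3.1 i), we conclude that $\prod_{i\ne j}r_i\ge c>0$, where $c$ depends only on $X$.

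With $b:=nd/(n-1)<a$, we have
$$n\Lambda_X(\mu,K)\ge\rho(0)+\sum_{i\ne j}\rho(tr_i)-(n-1)b\log t .$$
By Lemma A.2, $\Lambda_X$ is bounded from below. Further, on each sublevel set, $t$ stays in a compact subset of $(0,\infty)$ and the $r_i$, $i\ne j$, are bounded. Then $r_j$ is bounded as well.

Assume that $N_Y$ has a minimizer, so that $GY$ is closed. Along a subsequence of a minimizing sequence of $\Lambda_X$, we have
$$t\to t_*>0,\qquad gY\to g_*Y\ \text{ with }g_*\in G,\qquad g(x_n-\mu)\to w .$$
Set $\mu_*:=x_n-g_*^{-1}w$. Then $g(x_i-\mu)\to g_*(x_i-\mu_*)$ for all $i$. Hence $(\mu_*,t_*g_*^{\mathrm T}g_*)$ is a minimizer.

Conversely, let $(\mu,K)$ be a minimizer. Either $\mu$ is one of the $x_i$, or we can differentiate with respect to $\mu$ and find that it is a weighted mean of them. In both cases,
$$Z:=(x_i-\mu)_{i=1}^n=YB$$
with a matrix $B$ of rank $n-1$. Since $K$ minimizes $L_Z$, the orbit $GZ$ is closed by the proof of Theorem 3.2. By (O), $GY$ is closed, so $N_Y$ has a minimizer. ∎

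We do not decide the borderline case $a(n-1)=nd$, and we make no claim about uniqueness for unknown location.

Next, let the location be known and the degree of freedom $\nu$ be unknown. Up to an additive constant, the Student-$t$ objective function is
$$\ell_X(\nu,K):=c(\nu)+\frac{\nu+d}{n}\sum_{i=1}^n\log\Big(1+\frac{x_i^{\mathrm T}Kx_i}{\nu}\Big)-\log|K|,$$
where
$$c(\nu):=2\log\Gamma\big(\tfrac\nu2\big)-2\log\Gamma\big(\tfrac{\nu+d}2\big)+d\log\tfrac\nu2 .$$
Since $c(\nu)\to0$ as $\nu\to\infty$, it extends continuously by $\ell_X(\infty,\cdot):=N_X$. The unstructured case was treated in [8], and we follow that paper in excluding $\nu\to0$ by comparison with Tyler's function.

**Corollary 5.2.** *Let $n\ge n_0$ and $P_n(X)\ne0$. Then $\ell_X$ has a minimizer in $(0,\infty]\times\mathcal M$ if and only if $N_X$ has a minimizer.*

*Proof.* Necessity follows from Theorem 3.2 by fixing the optimal $\nu$.

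For sufficiency, the inequality $(\nu+d)\log(1+s/\nu)\ge d\log(s/\nu)$ gives
$$\ell_X(\nu,K)\ge c(\nu)-d\log\nu+\inf T_X ,$$
and the right-hand side tends to $\infty$ as $\nu\to0$. Thus $\nu\ge\nu_0>0$ along a minimizing sequence.

The function $c$ is bounded on $[\nu_0,\infty]$. Since $y\mapsto y\log(1+s/y)$ is increasing, we have for $\nu\ge\nu_0$
$$(\nu+d)\log\Big(1+\frac s\nu\Big)\ge\rho_0(s):=(\nu_0+d)\log\Big(1+\frac{s}{\nu_0+d}\Big).$$
The function $\rho_0$ fulfills Assumption 2.1. As in Theorem 3.2, a subsequence of $(\nu,t,gX)$ therefore converges in $[\nu_0,\infty]\times(0,\infty)\times GX$. By continuity, its limit gives a minimizer. ∎

## 6 Thresholds for Kronecker Products

Let $d=d_1\cdots d_k$ with $k\ge2$, and let $\mathcal M$ consist of the products $K_1\otimes\dots\otimes K_k$ of positive definite matrices $K_j\in\mathbb R^{d_j\times d_j}$. Here $G$ is the Zariski closure of the image of $\prod_j\mathrm{SL}(d_j,\mathbb R)$. Following [3], set
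$$R(n):=nd+\sum_{\emptyset\ne J\subset\{1,\dots,k\}}(-1)^{|J|}\gcd(d_j:j\in J)^2,$$
$$\Delta(n):=nd-1-\sum_{j=1}^k(d_j^2-1),\qquad\kappa:=\max_{i<j}\gcd(d_i,d_j).$$
We say that $n$ fulfills **(U)** if one of the following holds:

- $R(n)=0$ and $\kappa=1$;
- $R(n)>0$, $n\ge2$, and either $R(n)>\kappa^2$ or $\kappa=1$;
- $R(n)>0$, $n=1$ and $\Delta(1)\ge-1$.

**Theorem 6.1** (Derksen, Makam and Walter [3, Section 1]).

*i) If $R(n)<0$, then $N_X$ is unbounded from below for every $X$. If $R(n)\ge0$, then $N_X$ has almost surely a minimizer. This minimizer is almost surely unique if and only if (U) holds.*

*ii) Let $\prod_j\mathrm{SL}(d_j,\mathbb C)$ act on $\mathbb C^{d\times n}$. If $R(n)\ge0$, then generic orbits are closed. The projective quotient is empty for $R(n)<0$ and a point for $R(n)=0$. For $R(n)>0$ and $n\ge2$, its dimension is $\kappa$ or $\Delta(n)$.*

In particular, $n\ge n_0$ is equivalent to $R(n)\ge0$. By Lemma A.3, a sample size $n\ge2$ is exceptional if and only if $R(n)=0$. Inserting these facts into Theorems 3.2, 4.1 and 5.1 gives the exact thresholds.

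**Theorem 6.2.** *For the Kronecker model, the following statements hold.*

*i) If $R(n)<0$, then $L_X$ and $T_X$ are unbounded from below for every $X$ with nonzero columns. If $R(n)\ge0$, then both have almost surely a minimizer.*

*ii) If $\rho$ fulfills (C), then $L_X$ has almost surely a unique minimizer if and only if (U) holds.*

*iii) Tyler's estimator is almost surely unique if and only if (U) holds and, in case $n\ge2$, also $R(n)>0$.*

*iv) For unknown location and $n\geq2$, the Student-$t$ estimator exists almost surely if $R(n-1)\ge0$ and $\nu(n-1)>d$. It does not exist for any sample if $R(n-1)<0$ or $\nu(n-1)<d$.*

For two factors, this answers the question of [13].

**Corollary 6.3.** *Consider $n$ samples of size $p\times q$, where $pq>1$, with known location. Tyler's estimator exists almost surely if*
$$n\ge\frac pq+\frac qp-\frac{\gcd(p,q)^2}{pq},$$
*and otherwise it exists for no sample. It is almost surely unique if and only if $n>\frac pq+\frac qp$.*

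*Proof.* We have $R(n)=npq-p^2-q^2+\kappa^2$ with $\kappa=\gcd(p,q)$. This gives the first assertion.

For $n=1$, the inequality $R(1)\ge0$ forces $p=q$. Then $R(1)=0$ and $\kappa>1$, so (U) fails.

For $n\ge2$, Theorem 6.2 iii) requires $R(n)>\kappa^2$ or $R(n)=\kappa=1$. The first condition is $n>p/q+q/p$. The second gives $npq=p^2+q^2$ with coprime $p,q$, and hence $p=q=1$, which was excluded. ∎

The introduction of the arXiv version of [13] describes $\max\{p/q,q/p\}$ as the threshold. The corollary shows that exceeding this number is not enough. For $p=5$, $q=3$ and $n=2$, we have $R(2)=-3$, so Tyler's function is unbounded from below.

Table 1 lists some values given by Theorem 6.2.

| $(d_1,\dots,d_k)$ | $d$ | existence (Gaussian, Student-$t$, Tyler) | uniqueness (Gaussian, Student-$t$) | uniqueness (Tyler) |
|---|---|---|---|---|
| $(5,3)$ | 15 | 3 | 3 | 3 |
| $(4,3)$ | 12 | 2 | 2 | 3 |
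| $(6,4)$ | 24 | 2 | 3 | 3 |
| $(4,4)$ | 16 | 1 | 3 | 3 |
| $(3,3,3)$ | 27 | 1 | 1 | 1 |
| $(2,3,11)$ | 66 | 2 | 2 | 3 |

*Table 1: Smallest sample size from which on the property holds almost surely, for known location and any $\nu>0$.*

## A Auxiliary Lemmas

**Lemma A.1.** *If $f(X)=f(X')$ for all $f\in\mathcal A_n$, then $\operatorname{cap}(X)=\operatorname{cap}(X')$.*

*Proof.* Let $X_0$ and $X_0'$ be points of least norm in the closures of $GX$ and $GX'$. They are minimal, and their squared norms are $\operatorname{cap}(X)$ and $\operatorname{cap}(X')$. All $f\in\mathcal A_n$ agree at $X_0$ and $X_0'$.

Let $G_{\mathbb C}$ be the Zariski closure of $G$ in $\mathrm{SL}(d,\mathbb C)$. It is closed under conjugate transposition, and its algebra of invariants is $\mathcal A_n\otimes\mathbb C$. The Hermitian elements of its Lie algebra have the form $H+\mathrm iS$ with $H\in\mathfrak p$ and $S$ real and skew-symmetric. Since $X_0$ is real, (1) gives
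$$\operatorname{tr}\big(X_0^{*}(H+\mathrm iS)X_0\big)=0.$$
By the complex Kempf–Ness theorem [9], the orbit $G_{\mathbb C}X_0$ is closed and $X_0$ has least norm in it. The same holds for $X_0'$. Invariants of a complex reductive group separate closed orbits. Hence the two orbits coincide, and $\|X_0\|=\|X_0'\|$. ∎

**Lemma A.2.** *Let $m\in\mathbb N$, $c>0$ and $0<b<a$. On the set of all $(t,r_1,\dots,r_m)\in(0,\infty)^{m+1}$ with $\prod_ir_i\ge c$, the function*
$$\Phi(t,r):=\sum_{i=1}^m\rho(tr_i)-mb\log t$$
*is bounded from below, and its sublevel sets are compact.*

*Proof.* The continuous function $\eta(s):=\rho(s)-b\log s$ tends to $\infty$ as $s\to0$ and as $s\to\infty$. We have
$$\Phi(t,r)=\sum_{i=1}^m\eta(tr_i)+b\log\prod_{i=1}^mr_i ,$$
and all terms are bounded from below. On a sublevel set, they are therefore also bounded from above. Thus $\prod_ir_i$ and all $tr_i$ lie in a compact subset of $(0,\infty)$. The same follows for $t^m=\prod_i(tr_i)/\prod_ir_i$, and then for each $r_i$. ∎

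**Lemma A.3.** *In the Kronecker model, a sample size $n\ge2$ is exceptional if and only if $R(n)=0$.*

*Proof.* If $R(n)<0$, then $n<n_0$ and there is nothing to prove.

**Case 1:** Let $R(n)=0$. The projective quotient is a point, so the invariants of a given total degree form a space of dimension at most one. Permuting the columns therefore maps a multihomogeneous invariant to a multiple of itself. Hence its degrees are equal, and $n$ is exceptional.

**Case 2:** Let $R(n)>0$. We proceed in three steps.

*Step 1: Reduction of the format.* This step is valid for all $n\ge1$. Order the dimensions such that $d_1\le\dots\le d_k$, and let $M:=nd_1\cdots d_{k-1}$. With $E_j:=\{x\in(\mathbb Q/\mathbb Z)^2:d_jx=0\}$, inclusion–exclusion gives
$$R(n)=nd-\Big|\bigcup_{j=1}^kE_j\Big|=d_k(M-d_k)-\Big|\bigcup_{j<k}E_j\setminus E_k\Big| .$$
Hence $R(n)>0$ implies $d_k<M$.

If $d_k>M/2$, we replace $d_k$ by $M-d_k$. This *castling transform* leaves $d_k(M-d_k)$ and all $\gcd(d_j,d_k)$, $j<k$, unchanged. Thus it preserves $R(n)$ and $\Delta(n)$, while it decreases $d$. After finitely many such steps, with reordering, we reach a *reduced* format, in which
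$$2d_j^2\le nd\qquad\text{for all }j. \tag{6}$$

*Step 2: The quotient has positive dimension.* By Theorem 6.1 ii), it suffices to show that $\Delta(n)>0$. We may assume (6) and omit the factors with $d_j=1$. If no factor remains, then $\Delta(n)=n-1>0$. If one remains, then $\Delta(n)=nd-d^2\ge nd/2>0$. If $k\ge2$ factors remain, then
$$\sum_{j<k}d_j^2\le\frac{k-1}{2^{k-2}}\,d\le d\le \frac{nd}2 .$$
Together with $d_k^2\le nd/2$, this yields $\Delta(n)\ge k-1>0$.

*Step 3: The sample size is not exceptional.* Assume the contrary. Then the diagonal matrices in $\mathrm{SL}(n,\mathbb R)$ act trivially on $\mathcal A_n$. The kernel of the action of $\mathrm{SL}(n,\mathbb R)$ is a normal subgroup that is not central, so it is the whole group. Consequently, $\mathcal A_n\otimes\mathbb C$ is also the algebra of invariants of
$$\tilde G:=\prod_{j=1}^k\mathrm{SL}(d_j,\mathbb C)\times\mathrm{SL}(n,\mathbb C),$$
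which acts on a single tensor of format $(d_1,\dots,d_k,n)$. By Step 2, the quotient of this action has positive dimension. By Theorem 6.1 ii), the value of $R$ for this format and one sample is positive. Step 1 then transforms it into a reduced format $(e_1,\dots,e_{k+1})$.

We now use two known facts.

- Castling transforms preserve the stabilizer in general position up to isomorphism, see [12] and [3, Section 3].
- If a representation of a connected semisimple group has index at least one for every simple normal subgroup, then the Lie algebra of its stabilizer in general position is that of a torus, see [6] and [3, Section 2].

In the reduced format, the index of $\mathrm{SL}(e_j,\mathbb C)$ is $e_1\cdots e_{k+1}/(2e_j^2)$, which is at least one by (6). Hence the stabilizer in $\tilde G$ of a generic $X\in\mathbb C^{d\times n}$ has an abelian Lie algebra.

On the other hand, by Theorem 6.1 ii), a generic $X$ has a closed orbit under $\prod_j\mathrm{SL}(d_j,\mathbb C)$. For each $A\in\mathrm{SL}(n,\mathbb C)$, the orbit of $XA$ is closed too, and all invariants agree at $X$ and $XA$. So the two orbits coincide. Therefore the stabilizer of $X$ in $\tilde G$ projects onto $\mathrm{SL}(n,\mathbb C)$. Since $n\ge2$, its Lie algebra cannot be abelian, which is a contradiction. ∎
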